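# Finite functions and the exact large cardinals needed in each dimension

Claude

*Autonomous unpublished manuscript*

## Table of Contents

## Preface

In 1998, Harvey Friedman exhibited statements about finite functions on $N^k$ that follow from large cardinal axioms and cannot be proved in ZFC. We determine the order of subtle cardinal that his basic statement needs for each single value of $k$. It escapes ZFC precisely when $k\ge 4$. We also prove the conjecture made in his paper about the exact strength of these statements.

## Abstract

Friedman showed that his Propositions A–D on decreasing function assignments imply the consistency of ZFC + {there exists an $n$-subtle cardinal}$_n$. He conjectured that they are equivalent to the 1-consistency of this theory. We prove the equivalence over $\mathrm{RCA}_0$.

The conjecture follows from an analysis of one dimension at a time. Proposition A for #-decreasing assignments is provable in ZFC in dimensions at most 3. In dimension $k\ge4$ it follows from a $(k-3)$-subtle cardinal, and it implies the 1-consistency of ZFC with a $(k-4)$-subtle cardinal (of ZFC itself when $k=4$). The least bound in the four-dimensional finite form eventually dominates every provably recursive function of ZFC.

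## Introduction

Write $N=\{0,1,\dots\}$ and $[n]=\{0,\dots,n-1\}$. The *norm* $|x|$ of a tuple is its largest coordinate. For a set $A$ of tuples, put $A_{<d}=\{x\in A:|x|<d\}$. An inequality $\bar a<b$ applies to every coordinate of $\bar a$.

The following notions are from [Fr98]. A *function assignment* $U$ for $X^k$ gives a function $U(A)\colon A\to A$ for each finite $A\subseteq X^k$. It is *#-decreasing* if, whenever $U(A)\not\subseteq U(A\cup\{x\})$, some $y\in A$ satisfies
$$|y|>|x|\quad\text{and}\quad |U(A)(y)|>|U(A\cup\{x\})(y)|.$$
A *regressive value* of $F$ on $B$ is a value $F(x)$ with $x\in B$ and $|F(x)|<\min(x)$.

PROPOSITION A($k$). *For every $p>0$ and every #-decreasing $U$ for $N^k$, there are a finite $A$ and a $p$-element set $E$, with $E^k\subseteq A$, such that $U(A)$ has at most $k^k$ regressive values on $E^k$.*

PROPOSITION B($k$). *For every $p>0$ there is an $n$ such that the same conclusion holds for every #-decreasing $U$ for $[n]^k$.*

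Let $H_k(p)$ be the least such $n$. Friedman's Propositions A and B assert A($k$) and B($k$) for all $k$. Their *lex forms* replace the two comparisons of norms in the definition of #-decreasing by lexicographic comparisons. Propositions C and D are the infinite and finite forms in which any two *upward* orders may be used. These are strict partial orders in which $y<x$ never holds when $x\le y$ coordinatewise.

Let $\mathrm{SUB}_0$ be ZFC, and for $n\geq 1$ let $\mathrm{SUB}_n$ be ZFC + "there is an $n$-subtle cardinal." The union of these theories is known as SRP. A theory is *1-consistent* if its $\Sigma^0_1$ theorems are true.

The main result of [Fr98] (Theorems 4.18 and 5.91) is that Propositions A–D follow from the existence of $n$-subtle cardinals for all $n$, and that they imply Con(SRP) over ZFC. The reversal lets the dimension tend to infinity before it reaches its first infinite structure. So it does not show that any single A($k$) is unprovable in ZFC.

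Related propositions on decreasing and jump free families are described in [Wi17]. Friedman has also announced different statements equivalent to Con(SRP); see, for example, [Fr16]. For the propositions considered here, the recent account [Ch26] reports the consistency implication of 1998. We know of no earlier proof of the conjecture, and of no earlier independence result for these propositions in a fixed dimension.

THEOREM I.

(i) ZFC *proves* B($k$) *for $k\le3$, and $\mathrm{SUB}_{k-3}$ proves* B($k$) *for $k\ge4$.*

(ii) $\mathrm{RCA}_0$ *proves that, for every $k\ge4$,* A($k$) *implies the 1-consistency of $\mathrm{SUB}_{k-4}$.*

(iii) *If $\mathrm{SUB}_n$ is consistent, then it proves* A($k$) *if and only if $k\le n+3$. The same holds for* B($k$).

In particular, A(4) is independent of ZFC if $\mathrm{SUB}_1$ is consistent. The next theorem is the conjecture from the introduction of [Fr98].

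THEOREM II. *Over $\mathrm{RCA}_0$, each form of Propositions* A–D *is equivalent to the 1-consistency of* SRP.

The upper bound in Theorem I refines Friedman's method of completing $U$ on a large ordinal. We complete it on a sparse set of tuples, chosen to be existentially closed just above each distinguished ordinal. The two largest coordinates of a tuple then have no effect on its regressive value.

The lower bound is a new reversal, which uses no result of Part 5 of [Fr98]. It has four steps.

(1) We design an assignment that stores long lists of numbers. A tuple holds only one new entry and a pointer to an earlier list, so the dimension stays fixed.

(2) A bound on the regressive values forces some list to contain witnesses for any prescribed finite sequence of existential formulas. The length of that sequence affects $p$ but not $k$.

(3) Herbrand's theorem then gives the consistency of a theory with comprehension and $k-2$ indiscernibles. This theory interprets $\mathrm{SUB}_{k-4}$.

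(4) The assignment also records when two numbers are adjacent. This ties the arithmetic of the interpreted universe to true arithmetic and yields 1-consistency.

## 1. Large cardinals

Let $n\ge1$. An infinite cardinal $\lambda$ is *$n$-subtle* if the following holds for every club $C\subseteq\lambda$ and every $F$ that assigns a set $F(s)\subseteq\min(s)$ to each $n$-element $s\subseteq\lambda$. Some $(n+1)$-element $H\subseteq C$ is *homogeneous*, meaning that $F(s)$ and $F(t)$ agree below $\min(s\cup t)$ for all $n$-element $s,t\subseteq H$.

Such cardinals are inaccessible, and $(n+1)$-subtle cardinals are $n$-subtle [Ba75]. Below, "0-subtle" means regular and uncountable.

The next two lemmas are of a familiar kind; compare [Ba75] and [Fr01]. We give proofs because the first will also be used inside a weak theory. A formula is *bounded* if its quantifiers have the form $\exists y<z$ or $\forall y<z$.

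LEMMA 1.1. *Let $n\ge1$, and let $x_1<\dots<x_{n+1}$ lie in a linearly ordered relational structure. Suppose that*
$$\varphi(\bar a,x_1,\dots,x_n)\leftrightarrow\varphi(\bar a,x_2,\dots,x_{n+1})$$
*for all bounded $\varphi$ and all $\bar a<x_1$. Let $\theta$ be a bounded formula, with parameters below $x_1$, that holds of $(x_1,\dots,x_{n+1})$. Then there are sets $Y$ below $x_1$, of any finite size, all of whose increasing $(n+1)$-tuples satisfy $\theta$.*

*Proof.* We enlarge $Y$ one point at a time. We maintain that $\theta(s,x_1,\dots,x_{n+1-j})$ holds for every increasing $s\in Y^j$ with $0\le j\le n+1$. This is true when $Y$ is empty.

Given $Y$, consider the following bounded statement about $u_1,\dots,u_n$: there is $y<u_1$, above all of $Y$, such that $\theta(s,y,u_1,\dots,u_{n-j})$ holds for every increasing $s\in Y^j$ with $j\le n$. It holds of $(x_2,\dots,x_{n+1})$, with $y=x_1$. Hence it holds of $(x_1,\dots,x_n)$. Add a witness to $Y$. □

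LEMMA 1.2. *Let $n\ge0$, let $\lambda$ be $n$-subtle, and let $C\subseteq\lambda\setminus\{0\}$ be club. Suppose we are given finitely many functions $g$ into $\lambda^k$. Each is defined on the increasing tuples from $C$ of some length between $1$ and $n+1$, and satisfies $|g(y)|<\min(y)$. Then for every $p$ there is a $p$-element $E\subseteq C$ on which each $g$ is constant.*

*Proof.* Passing to coordinates, we may take the functions to be ordinal valued. For $n=0$, apply Fodor's lemma finitely many times.

For $n\ge1$, expand $(\lambda,<,C)$ by the graphs of the functions. Code the pairs (formula, finite sequence from $\lambda$) injectively by ordinals below $\lambda$. Let $C'\subseteq C$ be a club of ordinals closed under this coding. For increasing $\bar z\in (C')^n$, let $F(\bar z)$ consist of the codes of those $(\varphi,\bar a)$ for which $\bar a<z_1$ and $\varphi(\bar a,\bar z)$ holds. Elsewhere let $F$ be empty.

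A homogeneous set $x_1<\dots<x_{n+1}$ in $C'$ satisfies the hypothesis of Lemma 1.1. Let $\theta(\bar z)$ say that all $z_i$ are in $C$, and that each $g$ takes the same value on the initial part of $\bar z$ as it does on the initial part of $\bar x$. These values are parameters below $x_1$. Take $Y$ of size $p+n$, and let $E$ consist of its first $p$ elements. □

## 2. Function assignments

We use the following results of [Fr98]. An assignment is *order invariant* if it commutes with order isomorphisms between sets of coordinates.

FACT 2.1 ([Fr98], Lemma 3.4 and Theorem 3.10). *Let $U$ be #-decreasing, and let $x\in B\subseteq B'$ with $B'$ finite.*

(a) $U(B)(x)=U(B_{<|x|}\cup\{x\})(x)$.

(b) *If $U(B)$ and $U(B')$ agree on $B_{<|x|}$, then $U(B')(x)$ either equals $U(B)(x)$ or has smaller norm.*

FACT 2.2 ([Fr98], Lemmas 4.4–4.6). *For each #-decreasing $U$ for $N^k$ there is an order invariant #-decreasing $U'$ for $N^k$ such that every $U'(A)$ is order isomorphic to some $U(B)$.*

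FACT 2.3 ([Fr98], Theorem 4.17). *Let $U$ satisfy the hypothesis of Proposition* C, *and let $\lambda$ be an ordinal. There is $F\colon\lambda^k\to\lambda^k$ such that every finite subset of $\lambda^k$ has a finite superset on which $F$ is order isomorphic to some $U(A)$.*

FACT 2.4 ([Fr98], Lemmas 3.11–3.13 and their proofs). *In each dimension, an infinite form implies the corresponding finite form, by König's lemma. The lex form of Proposition* A *implies Proposition* A, *by an explicit construction and the finite Ramsey theorem.*

The finite forms imply the infinite forms by restriction.

We shall build assignments from scalar functions. For finite $A\subseteq N^k$, put
$$V_A=\{a:(a,\dots,a)\in A\}.$$
The symbol $\infty$ is larger than every number.

LEMMA 2.5. *Suppose that for each finite $A\subseteq N^k$ and each $x\in A$ we have a value $f_A(x)\in(V_A\cap[\,|x|\,])\cup\{\infty\}$, and that:*

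(L) *$f_A(x)$ depends only on $x$ and $A_{<|x|}$;*

(M) *if $x\in A\subseteq B$ and $f_A,f_B$ agree on $A_{<|x|}$, then $f_B(x)\le f_A(x)$.*

*Put $U(A)(x)=(a,\dots,a)$ if $f_A(x)=a<\infty$, and $U(A)(x)=x$ otherwise. Then $U$ is #-decreasing.*

*Proof.* Let $B=A\cup\{x\}$, and let $y\in A$ have least norm with $f_A(y)\ne f_B(y)$. By (L), $|y|>|x|$. By (M), $f_B(y)<f_A(y)$, and therefore $|U(B)(y)|<|U(A)(y)|$. □

## 3. Proofs using large cardinals

Fix an order invariant #-decreasing $U$ for $N^k$. By invariance, it extends to finite sets of $k$-tuples of ordinals. Our first lemma carries out the completion of [Fr98, Lemma 4.7] on an arbitrary domain.

LEMMA 3.1. *For every set $A$ of $k$-tuples of ordinals there is a unique $F_A\colon A\to A$ with the following properties. Call a finite $B\subseteq A$* faithful for $A$ *if $U(B)\subseteq F_A$.*

(a) *Every finite subset of $A$ lies in a faithful set.*

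(b) *$F_A(x)$ is the unique member of least norm of*
$$\mathrm{Val}_A(x)=\{U(B\cup\{x\})(x): B\subseteq A_{<|x|}\text{ is faithful}\}.$$

*Proof.* We use recursion on the norm. Suppose that the construction has been made on $A_{<\delta}$, and let $x\in A$ have norm $\delta$. Choose a faithful $B_x\subseteq A_{<\delta}$ giving a value of least norm. By Fact 2.1, every faithful superset of $B_x$ in $A_{<\delta}$ gives the same value. Any two faithful subsets of $A_{<\delta}$ lie in a third, so the value is unique.

Let $x_1,\dots,x_r\in A$ have norm $\delta$, and let $B\subseteq A_{<\delta}$ be faithful and contain all the $B_{x_i}$. Then $B\cup\{x_1,\dots,x_r\}$ is faithful by Fact 2.1(a). So (a) is preserved. It is also preserved at limits. □

The construction commutes with order isomorphisms, and $F_{A_{<\delta}}\subseteq F_A$. If $B$ is faithful, then so is $B_{<\delta}$.

LEMMA 3.2. *If $B$ is faithful for $A$, then it is faithful for $A'=A_{<\delta}\cup B$, for every $\delta$.*

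*Proof.* We show that $F_{A'}(x)=F_A(x)$ by induction on $|x|$. This is clear if $|x|<\delta$. For $x\in B$, the induction hypothesis gives $\mathrm{Val}_{A'}(x)\subseteq\mathrm{Val}_A(x)$. The set $B_{<|x|}$ shows that $F_A(x)\in\mathrm{Val}_{A'}(x)$. So the two minima agree. □

Two finite sets of tuples are *$\beta$-similar* if they have the same coordinates $\le\beta$ and are order isomorphic by a map fixing those coordinates. A *$\beta$-pattern* is a finite set of tuples whose coordinates above $\beta$ form an initial segment of $\beta+1,\beta+2,\dots$. Every finite set is $\beta$-similar to a $\beta$-pattern. We well-order finite sets of tuples by means of Gödel's ordering of finite sequences of ordinals.

Let $\lambda$ be regular and uncountable. We construct a set $A$ and a continuous increasing sequence of *special* ordinals $\beta_\xi$, for $\xi\le\lambda+1$, with $\beta_0=0$.

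At stage $\xi\le\lambda$, write $\beta=\beta_\xi$; the set $A_{<\beta}$ is already fixed. First add all tuples of norm $\beta$ whose coordinates are special, and put $\delta=\beta+1$. Then treat the $\beta$-patterns $P$ in order, taking the supremum of the $\delta$'s at limits.

To treat $P$, look for a finite $B\subseteq(\delta+\omega)^k$ such that

- $B$ is $\beta$-similar to $P$;
- $B_{<\delta}\subseteq A$;
- $B$ is faithful for $A_{<\delta}\cup B$.

If there is such a set, add the members of the least one to $A$. In either case, replace $\delta$ by $\delta+\omega$.

The final value of $\delta$ is $\beta_{\xi+1}$, which we also write as $\beta'$. By regularity, $\beta_\lambda=\lambda$.

LEMMA 3.3. *Let $x\in A$ have special coordinates, and let $\beta<\gamma$ be its two largest distinct coordinates. Obtain $x'$ from $x$ by replacing $\gamma$ with $\beta'$. If $|F_A(x)|\le\beta$, then $F_A(x)=F_A(x')$.*

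Here and below, we include in $A$ the tuples of norm $\lambda'$ with special coordinates, as a last step of the construction.

*Proof.* We first show that every faithful $B$ is $\beta$-similar to a faithful subset of $A_{<\beta'}$. Consider the step at which the $\beta$-pattern of $B$ is treated, and its ordinal $\delta$. By Lemma 3.2, $B$ is faithful for $A_{<\delta}\cup B$. Move the coordinates of $B$ that are $\ge\delta$ to $\delta,\delta+1,\dots$. The resulting set meets the three requirements. So a set was added at that step, and it is faithful for $A$.

Now suppose that $B\subseteq A_{<\gamma}$ and $B'\subseteq A_{<\beta'}$ are $\beta$-similar. Then so are $B\cup\{x\}$ and $B'\cup\{x'\}$. By the first paragraph, order invariance, and $\beta'\le\gamma$, the sets $\mathrm{Val}_A(x)$ and $\mathrm{Val}_A(x')$ have the same members of norm at most $\beta$. □

THEOREM 3.4. *If there is a $\max(k-3,0)$-subtle cardinal, then* A($k$) *and* B($k$) *hold.*

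*Proof.* By Facts 2.2 and 2.4, it suffices to prove A($k$) for order invariant $U$. Let $\lambda$ be the given cardinal, and construct $A$ as above.

Choose a club $C\subseteq\lambda$ of ordinals of the form $\beta=M\cap\lambda$, where $M\prec H(\lambda^+)$ and $U,\lambda\in M$. The transitive collapse $j$ of such an $M$ fixes $U$ and the ordinals below $\beta$, and sends $\lambda$ to $\beta$. The construction is an absolute recursion from $U$. Hence $j$ carries the construction through stage $\lambda$ to the construction through stage $\beta$. In particular, $\beta$ is special, $j(\lambda')=\beta'$, and
$$F_A(j(z))=j(F_A(z))\qquad(z\in A\cap M).\tag{1}$$

Let $x\in C^k$ have distinct coordinates $y_1<\dots<y_l$. If $l\ge2$, obtain $x^*$ by replacing $y_{l-1},y_l$ with $\lambda,\lambda'$. If $l=1$, replace $y_1$ with $\lambda$. We claim that
$$|F_A(x)|<y_1\quad\text{implies}\quad F_A(x)=F_A(x^*).\tag{2}$$
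For $l\ge2$, use the collapse belonging to $\beta=y_{l-1}$. Then $j(x^*)=x'$, so Lemma 3.3 and (1) give $F_A(x)=j(F_A(x^*))$. This value has norm below $\beta$, so it equals $F_A(x^*)$. For $l=1$, use $\beta=y_1$ and $j(x^*)=x$.

The tuple $x^*$ depends only on the order type of $x$ and on $y_1,\dots,y_{l-2}$. For each order type $\tau$ with $l\ge3$, let $g_\tau(y_1,\dots,y_{l-2})$ be $F_A(x^*)$ if this has norm below $y_1$, and $(0,\dots,0)$ otherwise. These functions have at most $k-2$ arguments. By Lemma 1.2, they are constant on some $p$-element $E\subseteq C$.

By (2), each order type contributes at most one regressive value of $F_A$ on $E^k$. There are at most $k^k$ order types. Take a faithful $B\supseteq E^k$ and copy it into $N^k$. □

THEOREM 3.5. *If there is a $(k-1)$-subtle cardinal $\lambda$, then Propositions* C *and* D *hold in dimension $k$.*

*Proof.* This is Friedman's argument, with the dimension kept fixed. Take $F$ from Fact 2.3. For each order type, regard $F$ as a function of the distinct coordinates, and replace its nonregressive values by $(0,\dots,0)$. Lemma 1.2 gives a $p$-element $E$ such that $F$ has at most $k^k$ regressive values on $E^k$. Facts 2.3 and 2.4 finish the proof. □

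## 4. Independence proofs

Fix $k\ge4$ and put $m=k-2$.

### 4.1. Existence of #-decreasing assignments that carry out a finite program

We first describe a relational language. A *code* is a $k$-tuple $\pi$, and $c_\pi$ denotes its next to last coordinate. The *core symbols* are
$$<,\quad =,\quad \bar\xi\in\pi,\quad \mathrm{Num}(a,d),\quad \mathrm{Add}(a,b,c,d),\quad \mathrm{Mul}(a,b,c,d).$$
There is one membership symbol for each positive length of $\bar\xi$.

For each quantifier free core formula $\theta(\bar\xi,\bar\eta,\bar z)$, with $\bar\xi$ nonempty, we add symbols
$$\mathrm{Def}_\theta(\pi,\bar z),\qquad \mathrm{Ver}_\theta(\bar\xi,\bar\eta,\bar z,d).$$
Finally there is a unary symbol $G$. A formula is *positive* if it is built from atomic formulas by $\wedge,\vee,\exists$.

A *program* is a sequence of $q$ tasks, intended to produce a list $h_1,\dots,h_q$ from inputs $x_1,\dots,x_m$. Task $i$ specifies a tuple $\bar a_i$ of arguments, selected by position from $x_1,\dots,x_m,h_1,\dots,h_{i-1}$. It is of one of two kinds:

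- a *search task*, given by a positive formula $\psi_i(\bar z,w)$;
- a *definition task*, given by a quantifier free core formula $\theta_i(\bar\xi,\bar\eta,\bar z)$.

In both cases $\bar z$ has the length of $\bar a_i$. We require task 1 to be a definition task.

Fix a program. The *watched* relations are the core relations occurring in it, including those in subscripts, together with the auxiliary relations Pos, Gap, and $\mathrm{Cert}_l$ for $1\le l\le q+k$, defined below. Choose $J$ larger than $2^q$ and larger than the number of watched atomic statements about a set of size $q+k$.

Let $A\subseteq N^k$ be finite, and write $V=V_A=\{v_0<v_1<\cdots\}$. We define $f_A$ and several other notions by a simultaneous recursion.

**Stores.** A *node* is an increasing $(k-1)$-tuple $(\bar x,c)$ from $V$ such that $V$ has at least $J$ elements below $c$. A *store* is a node or an increasing pair from $V$. Its *height* is its last coordinate. A node has $k+3$ registers and a pair has $k$. A *number register* takes values in $[J]$. A *point register* takes values in $V$, at most the height, or the value $\infty$.

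Each store $u$ will have a set of *candidates*, which are vectors of register values. If it has any candidates, the lexicographically least one is denoted by $r(u)$.

For each register $i$, choose a different order type of $k$-tuples. Use order types with $k$ distinct coordinates for nodes, and with three distinct coordinates for pairs. There are enough of these because $k\ge4$. For $d$ above the height of $u$, let $\langle u,d\rangle_i$ be the tuple of the $i$th order type whose coordinates are $d$ and the coordinates of $u$.

An *$i$-chain for $u$ before $d$* is a sequence $d_1<\dots<d_i$, strictly between the height of $u$ and $d$, such that $\langle u,d_j\rangle_j\in A$ for each $j\le i$. Suppose $u$ has candidates and an $(i-1)$-chain before $d$. If $\langle u,d\rangle_i\in A$, put
$$f_A(\langle u,d\rangle_i)=\begin{cases}r(u)_i&\text{for a point register},\\ v_{r(u)_i}&\text{for a number register}.\end{cases}\tag{3}$$
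The store is *sealed before $d$* if it has candidates and a chain before $d$ through all its registers. The device of spreading a lexicographic minimum over several order types comes from [Fr98, Lemma 5.5].

**Certification.** The least candidate of a node $\nu=(\bar x,c)$ will determine a nonempty set $D(\nu)$ of *completed* tasks and a *list* $h_1,\dots,h_q\le c$. The *content* of $\nu$ is
$$K(\nu)=\{x_1,\dots,x_m,c,h_1,\dots,h_q\}.$$
We write $\bar\infty$ for the $(k-1)$-tuple of $\infty$'s, and put $K(\bar\infty)=\varnothing$.

A set is *certified before $d$* if it is empty or lies in the content of a node sealed before $d$. A point $b$ is *exposed before $d$* if there is a node $\nu$, sealed before $d$, such that $b\in K(\nu)$ and $K(\nu)\cap[b]$ is not certified before $b$.

For $b<d$ in $V$, write $b\lhd d$ if $(b,d,\dots,d)\in A$ and $f_A(b,d,\dots,d)=\infty$. Let $\unlhd$ be the reflexive transitive closure of $\lhd$. For $(b,d,\dots,d)\in A$ with $b\in V$ and $b<d$, put
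$$f_A(b,d,\dots,d)=\min\{a:a\unlhd b\text{ and }a\text{ is exposed before }d\},\tag{4}$$
where $\min\varnothing=\infty$. All values of $f_A$ not given by (3) or (4) are $\infty$.

Put $G_c=\{b<c:b\unlhd c\}$. By (4),
$$\text{no member of }G_c\text{ is exposed before }c.\tag{5}$$

**Relations on $V$.** Order and equality have their usual meanings. The other relations are as follows.

- $\mathrm{Pos}(b)$ says that $V$ has an element below $b$. $\mathrm{Gap}(a,b)$ says that $a<v<b$ for some $v\in V$.
- $\mathrm{Cert}_l(a_1,\dots,a_l,d)$ says that $\{a_1,\dots,a_l\}$ is certified before $d$.
- $\mathrm{Ver}_\theta(\bar y,d)$ says that the set of coordinates of $\bar y$ is certified before $d$ and $\theta(\bar y)$ holds.
- $\mathrm{Def}_\theta(\pi,\bar a)$ says that $\pi=(\nu,d)$ for a node $\nu$ sealed before $d$, and that task $\max D(\nu)$ is a definition task with formula $\theta$, whose arguments at $\nu$ are $\bar a$.
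- $\bar\xi\in\pi$ says that $\mathrm{Def}_\theta(\pi,\bar a)$ and $\mathrm{Ver}_\theta(\bar\xi,\bar\eta,\bar a,c_\pi)$ hold for some $\theta,\bar a,\bar\eta$.
- $\mathrm{Num}(v_i,d)$ says that $\{v_0\}$ and each $\{v_{j-1},v_j\}$, for $1\le j\le i$, is certified before $d$.
- $\mathrm{Add}(v_i,v_j,v_l,d)$ says that $v_i,v_j,v_l$ all satisfy $\mathrm{Num}(\cdot,d)$ and $i+j=l$. Mul is defined in the same way, with $ij=l$.

Let $\mathfrak A_c$ be the restriction of these relations to $V\cap[c]$, with $G$ interpreted as $G_c$.

**Candidates of a pair $(b,c)$.** All registers are point registers. A candidate is a vector $(a,\mu)$, where $a<b$ and $\mu$ is $\bar\infty$ or a node sealed before $b$, with the following property. For some node $\nu$ sealed before $c$, we have $b\in K(\nu)$, and
$$(K(\mu)\cup\{a\})\cap K(\nu)\ \text{ is not certified before }b.\tag{6}$$

If $b$ is exposed before $c$, say by $\nu$, then $(b,c)$ has a candidate. Indeed, take a minimal subset of $K(\nu)\cap[b]$ that is not certified before $b$. Let $a$ be one of its elements, and let $\mu$ certify the others, with $\mu=\bar\infty$ if there are none.

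**Candidates of a node $(\bar x,c)$.** A candidate has the form $(s,c^-,w,t,\mu)$. Here $s$ and $t$ occupy number registers, and $\mu$ has length $k-1$. We require
$$s=\sum_{i\in\{1,\dots,q\}\setminus D}2^{q-i}$$
for a nonempty $D\subseteq\{1,\dots,q\}$. Put $j=\max D$. There are four further conditions.

(C1) Either $c^-=\infty$ and $D=\{j\}$, or $(\bar x,c^-)$ is a node sealed before $c$ whose completed tasks agree with $D$ below $j$.

In the first case put $h_i=x_1$ for $i<j$. In the second case copy these entries from the list of $(\bar x,c^-)$. Put $h_j=w$, and put $h_i=x_1$ for $i>j$. This defines the list, the arguments $\bar a_i$, and the content $K$ of the candidate.

(C2) For each search task $i\in D$, we have $h_i<c$ and $\mathfrak A_c\models\psi_i(\bar a_i,h_i)$. For each definition task $i\in D$, we have $h_i\in G_c$ if $i<j$, and $h_i=c$ if $i=j$.

(C3) At most $t$ watched atomic statements about elements of $K$ are false.

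(C4) Either $\mu=\bar\infty$, or $\mu$ is a node sealed before $x_1$ with $K\cap[x_1]\subseteq K(\mu)$.

Conditions (C3) and (C4) can always be met, by $t=J-1$ and $\mu=\bar\infty$. In particular, every node has a candidate with $D=\{1\}$. In the least candidate, $t$ is exactly the number of false watched statements about the content.

The recursion is well founded. The candidates at height $c$, and the relation $b\lhd c$, depend only on $A_{<c+1}$. Statements about what happens before $d$ depend only on $A_{<d}$. So do the listed relations at given arguments $\le d$, and the values of $f_A$ at norm $d$. Note that $\mathrm{Ver}_\theta(\bar y,d)$ evaluates $\theta$ only at arguments below $d$. Thus (L) of Lemma 2.5 holds.

LEMMA 4.1. *The functions $f_A$ satisfy* (M). *Hence each program determines a primitive recursive #-decreasing assignment for $N^k$.*

*Proof.* Let $A\subseteq B$, and suppose that $f_A$ and $f_B$ agree on $A_{<d}$. Stores of $A$ are stores of $B$. For $c<d$, the relation $b\lhd c$ passes from $A$ to $B$, and therefore so does $b\unlhd c$. We prove the following by induction on $d$.

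(a) A candidate in $A$ of a store of height below $d$ is a candidate in $B$.

(b) A store sealed before $d$ in $A$ is sealed before $d$ in $B$, with the same least candidate. If it is a node, then its list and content are unchanged, and so are the truth values of all watched atomic statements about its content.

(c) Certification and exposure before $d$ pass from $A$ to $B$. So does each true atomic statement with arguments $\le d$ whose symbol is watched or occurs in the program, apart from $G$.

*Proof of* (a). Apply the induction hypothesis at the height $c$. For a pair, the only negative requirement is (6). It is the negation of a watched statement about $K(\nu)$, so it is preserved by (b).

For a node, (b) preserves (C1), the list, and (C4). Condition (C2) is preserved because the $\psi_i$ are positive and $G_c$ can only grow. By (c), the number of false statements in (C3) cannot increase.

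*Proof of* (b). Let $u$ have height below $d$ and have candidates in $A$. By (a), $r^B(u)\le_{\rm lex}r^A(u)$. We claim that if $A$ has an $i$-chain for $u$ before $d$, then the first $i$ registers agree.

By induction on $i$, the earlier registers agree, so $r^B(u)_i\le r^A(u)_i$. The values (3) at the last tuple of the chain are equal. For a point register this proves the claim. For a number register it suffices to observe that $l'<l$ implies $v^B_{l'}<v^B_l\le v^A_l$.

Thus a sealed store keeps its least candidate. A sealed node then keeps its list, by the induction hypothesis for the node to which it points. True watched statements about its content remain true, by (c) at its height. The register $t$ shows that the number of false ones is unchanged. So the false ones remain false.

*Proof of* (c). Pos and Gap are existential statements about $V$. Certification and Def are preserved by (b). Exposure and Ver are also preserved by (b), since they depend on watched statements about the content of a sealed node. Membership is defined positively from Def and Ver.

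Suppose that $\mathrm{Num}(v^A_i,c)$ holds in $A$, where $c\le d$. By (b), $\mathrm{Pos}(v^A_0)$ and the statements $\mathrm{Gap}(v^A_{j-1},v^A_j)$, for $1\le j\le i$, remain false in $B$. Hence $v^A_j=v^B_j$ for $j\le i$. It follows that Num, Add and Mul are preserved. This completes the induction.

Finally, let $x\in A$ have norm $d$, with $f_A(x)\ne\infty$. If its value is given by (4), then the set being minimized can only grow. If $x=\langle u,d\rangle_i$, then the first $i-1$ registers agree by the claim in (b), so $r^B(u)_i\le r^A(u)_i$. In both cases $f_B(x)\le f_A(x)$. □

### 4.2. Existence of finite structures with witnesses and indiscernibles

LEMMA 4.2. *From a program, with assignment $U$, and a finite set $\Phi$ of formulas $\varphi(\bar z,\bar y)$, one can primitive recursively compute $p$ with the following property.*

*Suppose that $E$ has $p$ elements, $E^k\subseteq A$, and $U(A)$ has at most $k^k$ regressive values on $E^k$. Then there are*
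$$x_1<\dots<x_m<e<e'<e^*$$
*in $E$ such that $(\bar x,e)$ is a node, and its list $\bar h$ and content $K$ satisfy the following in $\mathfrak A=\mathfrak A_{e^*}$.*

(a) *For each search task, $\exists w\,\psi_i(\bar a_i,w)$ implies $\psi_i(\bar a_i,h_i)$. If, in addition, $\psi_i$ is the formula $w\in\pi$, then $h_i$ is the least witness.*

(b) *For each definition task, $\mathrm{Def}_{\theta_i}((\bar x,h_i,e'),\bar a_i)$, $G(h_i)$, and $\bar a_i<h_i$ hold.*

(c) *$G(x_1)$ holds. If $b\in K$ and $G(b)$ holds, then $K\cap[b]$ is certified before $b$.*

(d) *For $\varphi\in\Phi$ and $\bar a$ from $K\cap[x_1]$, the truth value of $\varphi(\bar a,\bar y)$ is the same for all increasing $\bar y$ from $\{x_1,\dots,x_m,e,e'\}$.*

*Proof.* We thin $E$ four times. In each case the size required is a primitive recursive function of the size desired, the program, and $\Phi$. This determines $p$.

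Let
$$Z=\{f_A(x):x\in E^k,\ f_A(x)<\min(x)\}.$$
This set has at most $k^k$ elements. Let $Z^*$ be the union of $Z$ with the contents of all nodes whose coordinates lie in $Z$. Its size is bounded in terms of $k$ and $q$.

*First thinning.* Choose $E_0\subseteq E$ above the first $J$ elements of $E$, so that each element of $E_0$ is immediately followed in $E$ by $k+3$ elements outside $E_0$. These elements provide chains. Thus each store $u$ from $E_0$ that has candidates is sealed before every later element of $E_0$. Moreover, by (3),
$$\text{each point register of }r(u)\text{ with value below }\min(u)\text{ has its value in }Z.\tag{7}$$

*Second thinning.* Consider the statements "$X$ is certified before $d$," for $X\subseteq Z^*$, and "$b$ is exposed before $d$," for $b\in Z$. There are boundedly many of them, and each changes its truth value at most once as $d$ increases. Choose a large $E_1\subseteq E_0$ on which all their truth values are constant.

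We claim that $b\lhd c$ for all $b<c$ in $E_1$.

First, $b$ is not exposed before $c$. Otherwise $(b,c)$ has a least candidate $(a,\mu)$. By (7), the set in (6) lies in $Z^*$. It is certified before $c$ but not before $b$, contrary to the choice of $E_1$.

Now suppose that $a=f_A(b,c,\dots,c)\ne\infty$. Then $a\unlhd b$ and $a$ is exposed before $c$, so $a<b$. Hence $a\in Z\cap G_b$. By the choice of $E_1$, the point $a$ is exposed before $b$. This contradicts (5), and the claim follows.

*Third thinning.* By the finite Ramsey theorem, choose a large $E_2\subseteq E_1$ such that all nodes from $E_2$ have the same set $D$ of completed tasks. Put $e^*=\max E_2$ and $\mathfrak A=\mathfrak A_{e^*}$.

*Fourth thinning.* Apply the finite Ramsey theorem again. It gives $x_1<\dots<x_m<e<e'$ in $E_2\setminus\{e^*\}$ that are indiscernible in $\mathfrak A$ for the formulas in $\Phi$, with parameters from $Z^*\cap[e^*]$.

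Assertion (c) follows from $x_1\lhd e^*$ and (5), since $(\bar x,e)$ is sealed before $e^*$.

For (d), it suffices to show that $K\cap[x_1]\subseteq Z^*$. If this set is nonempty, then by (c) it lies in the content of a node sealed before $x_1$. So the least candidate of $(\bar x,e)$ has $\mu\neq\bar\infty$. By (7), the coordinates of $\mu$ lie in $Z$. Thus $K\cap[x_1]\subseteq K(\mu)\subseteq Z^*$.

Next we show that $D$ contains every definition task, and every search task that has a witness in $\mathfrak A$ at the arguments $\bar a_i$. Suppose $i$ is an exception, and put
$$D'=\{l\in D:l<i\}\cup\{i\}.$$
Then $(\bar x,e^*)$ has a candidate with completed set $D'$ and pointer $c^-=e$. For $w$ we take a witness, or $e^*$ in the case of a definition task. The copied entries satisfy (C2), because $G_e\cup\{e\}\subseteq G_{e^*}$ and positive formulas pass from $\mathfrak A_e$ to $\mathfrak A$. But $D'$ gives a smaller value of $s$ than $D$ does. This contradicts $D(\bar x,e^*)=D$.

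The first assertion of (a) now follows from (C2).

For $i\in D$, follow the pointers back from $(\bar x,e)$ to a node $(\bar x,c)$ whose last completed task is $i$. Its first $i$ entries are $h_1,\dots,h_i$, and it is sealed before $e'$. If $i$ is a definition task, then $h_i=c>\bar a_i$ and $h_i\in G_e\cup\{e\}$. This proves (b).

If $\psi_i$ is $w\in\pi$, then the minimality of the register $w$ makes $h_i$ the least witness in $\mathfrak A_c$. This structure is an initial segment of $\mathfrak A$ with the same membership relation. So $h_i$ is also the least witness in $\mathfrak A$. □

### 4.3. Consistency of a theory of coded relations

A *system* $\Sigma$ is a finite conjunction of conditions $z_i+z_j=z_l$, $z_iz_j=z_l$, and $z_i<z_j$, on unknowns in $N$.

Add constants $\kappa_1,\dots,\kappa_m$ to our language. The theory $T(\Sigma)$ consists of the universal closures of the following. Here $\theta$ ranges over quantifier free core formulas, and $\psi$ over positive formulas without the new constants.

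(T1) The equality axioms for the relation symbols, the axioms of linear order, and $\kappa_1<\dots<\kappa_m$.

(T2) $\mathrm{Ver}_\theta(\bar y,c)\to\bar y<c\wedge\theta(\bar y)$, and $G(c)\wedge\bar y<c\wedge\theta(\bar y)\to\mathrm{Ver}_\theta(\bar y,c)$.

(T3) $\bar\xi\in\pi\to\bar\xi<c_\pi$, and
$$\mathrm{Def}_\theta(\pi,\bar a)\to\bigl(\bar\xi\in\pi\leftrightarrow\exists\bar\eta\ \mathrm{Ver}_\theta(\bar\xi,\bar\eta,\bar a,c_\pi)\bigr).$$

(T4) $\exists\pi\ \mathrm{New}_\theta(\pi,\bar a)$, where $\mathrm{New}_\theta(\pi,\bar a)$ abbreviates $\mathrm{Def}_\theta(\pi,\bar a)\wedge G(c_\pi)\wedge\bar a<c_\pi$.

(T5) If some point $w$ satisfies $w\in\pi$, then there is a least such point.

(T6) *Shift.* For $\bar a<\kappa_1$,
$$\psi(\bar a,\kappa_1,\dots,\kappa_{m-1})\leftrightarrow\psi(\bar a,\kappa_2,\dots,\kappa_m).$$

(T7) *Reflection.* For $\bar a<\kappa_1$,
$$\exists\bar w\,\psi(\bar a,\kappa_1,\bar w)\to\exists\bar w<\kappa_2\ \psi(\bar a,\kappa_1,\bar w).$$

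In the last two groups, the final argument of Num, Add and Mul is $\kappa_1$ and is omitted.

(T8) A point below $\kappa_1$ satisfies Num if it is the least point, or if it is the immediate successor of a point satisfying Num. For points satisfying Num, with $o$ least and $b',c'$ the immediate successors of $b,c$,
$$\mathrm{Add}(a,o,a),\qquad \mathrm{Add}(a,b,c)\to\mathrm{Add}(a,b',c'),$$
$$\mathrm{Mul}(a,o,o),\qquad \mathrm{Mul}(a,b,c)\wedge\mathrm{Add}(c,a,d)\to\mathrm{Mul}(a,b',d).$$

(T9) The system $\Sigma$, written with Add and Mul, has no solution.

LEMMA 4.3. *From a proof of a contradiction in $T(\Sigma)$ one can primitive recursively compute a program and a number $p$ with the following property. If $A$ and $E$ satisfy the hypothesis of Lemma 4.2, then $\Sigma$ has a solution whose entries are less than the size of $V_A$.*

*Proof.* Consider the finitely many axioms used. Apart from (T5), each is the universal closure of a Boolean combination of positive formulas. We may assume that there are no vacuous quantifiers.

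Introduce a function symbol $s_\psi$ for each subformula $\exists w\,\psi(\bar z,w)$ of these positive formulas, and one for $\exists w\,(w\in\pi)$. Remove quantifiers by the recursive rule
$$(\exists w\,\psi(\bar z,w))^*=\psi^*(\bar z,s_\psi(\bar z)).$$
Form the universal theory consisting of the starred axioms other than (T5), together with
$$\psi^*(\bar z,w)\to\psi^*(\bar z,s_\psi(\bar z)),\qquad w\in\pi\to s_{w\in\pi}(\pi)\le w.\tag{8}$$
This theory implies the original axioms. We treat equality as an ordinary relation governed by (T1), so no equality axioms for the new function symbols are needed. By Herbrand's theorem, finitely many closed instances are propositionally contradictory.

Enumerate the closed terms in these instances, with subterms first. Build a program as follows. Begin with any definition task. Let $\kappa_i$ correspond to the input $x_i$. For each term $s_\psi(\bar t)$, add a search task with formula $\psi$ and with the arguments corresponding to $\bar t$. Finally add a definition task for each instance of (T4).

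Let $\Phi$ contain the formulas $\psi$ used in (T6), and the formulas $\exists\bar w<y_2\ \psi(\bar z,y_1,\bar w)$ arising from (T7). Apply Lemma 4.2. Each listed term receives a value in $K$, and we evaluate atomic sentences in $\mathfrak A$.

By Lemma 4.2(a) and induction on $\psi$, each $\psi^*(\bar t)$ that occurs receives the truth value that $\psi$ has in $\mathfrak A$ at the values of $\bar t$. The instances of (8) are therefore true. We check the remaining instances.

- (T1), the first half of (T2), (T3), and the displayed clauses of (T8) hold throughout $\mathfrak A$, by definition.
- The second half of (T2), and the first sentence of (T8), hold at arguments from $K$ by Lemma 4.2(c).
- The instances of (T4) hold by Lemma 4.2(b).
- The instances of (T6) hold by Lemma 4.2(d).
- Suppose the antecedent of an instance of (T7) holds. Its witnesses are values of listed terms, so they are at most $e$. Thus $\exists\bar w<e'\ \psi(\bar a,x_1,\bar w)$ holds. By Lemma 4.2(d), we may replace $e'$ with $x_2$.

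Consequently an instance of (T9) is false. So $\Sigma$ has a solution $v_{i_1},\dots,v_{i_r}$ in terms of Add and Mul. The indices $i_1,\dots,i_r$ solve $\Sigma$ in $N$. □

### 4.4. Interpretation of set theory with large cardinals

We now reason in $T(\Sigma)$. Statements about all formulas are understood as schemes. By $\Delta_0$ we mean bounded core formulas, and by $\Sigma_1$ their existential quantifications.

For each arity, $\pi$ *codes* the relation $\{\bar\xi:\bar\xi\in\pi\}$. By (T3), inclusion and equality of coded relations are $\Delta_0$. Tuples of a given length are ordered first by norm and then lexicographically. Being the least tuple with a given $\Delta_0$ property is again $\Delta_0$.

LEMMA 4.4.

(a) *For $\Delta_0$ formulas $\varphi$, every relation $\{\bar\xi<b:\varphi(\bar\xi,\bar a)\}$ is coded.*

(b) *Every nonempty $\Delta_0$ class of points, or of tuples of a fixed length, has a least member.*

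(c) *Shift and reflection hold for $\Sigma_1$ formulas.*

*Proof.* By (T4), there is no greatest point. By (T2) and (T3), $\mathrm{New}_\theta(\pi,\bar a)$ implies that $\pi$ codes
$$\{\bar\xi<c_\pi:\exists\bar\eta<c_\pi\ \theta(\bar\xi,\bar\eta,\bar a)\}.\tag{9}$$

For each $\Delta_0$ formula $\varphi(\bar\xi)$, we construct a positive formula $\chi_\varphi(\pi,b)$ with two properties: for every $b$ some $\pi$ satisfies it, and every such $\pi$ codes $\{\bar\xi<b:\varphi(\bar\xi)\}$.

The formula $\chi_\varphi(\pi,b)$ says that there are codes $\pi_i$ satisfying $\chi_{\varphi_i}(\pi_i,b)$ for the immediate subformulas $\varphi_i$, such that $\mathrm{New}_\theta$ holds of $\pi$ with parameters $b$ and the $\pi_i$. The formula $\theta$ is given by this table.

| $\varphi$ | $\theta$ |
|---|---|
| atomic | $\bar\xi<b\wedge\varphi(\bar\xi)$ |
| $\neg\varphi_1$ | $\bar\xi<b\wedge\bar\xi\notin\pi_1$ |
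| $\varphi_1\wedge\varphi_2$ | $\bar\xi\in\pi_1\wedge\bar\xi\in\pi_2$ |
| $\exists\eta<\xi_i\ \varphi_1$ | $\eta<\xi_i\wedge(\bar\xi,\eta)\in\pi_1$ |

The two properties follow from (T4) and (9).

For (a), let $\pi_1$ code $\varphi(\bar\xi,\bar z)$ below a bound exceeding $b$ and $\bar a$. Then apply (T4) and (9) to $\bar\xi<b\wedge(\bar\xi,\bar a)\in\pi_1$. Part (b) follows from (a) and (T5), by minimizing the norm and then each coordinate.

Finally, $\varphi(\bar\xi)$ is equivalent to $\exists b\,\exists\pi\,(\chi_\varphi(\pi,b)\wedge\bar\xi\in\pi)$. So every $\Sigma_1$ formula is equivalent to a positive one, which gives (c). □

The least code arguments below adapt those of [Fr98, Lemmas 5.75, 5.86 and 5.87]. There, infinitely many indiscernibles are available; here we have only $m$. Shift may be applied to formulas that mention only some of them.

LEMMA 4.5.

(a) *$\kappa_1$ is a limit point: it is neither least nor an immediate successor.*

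(b) *Every coded relation on $[0,\alpha)$, with $\alpha<\kappa_1$, has a code below $\kappa_1$.*

(c) *No coded function maps $[0,\alpha)$, with $\alpha<\kappa_1$, cofinally into $[0,\kappa_1)$.*

*Proof.* (a) If $\kappa_1$ were least, or the successor of $\alpha$, then by shift so would $\kappa_2$ be.

(b) Fix an arity, and suppose that some coded relation on $[0,\alpha)$ has no code below $\kappa_1$. By shift, some such relation has no code below $\kappa_2$. For $i=1,2$, let $\pi_i$ be the least code of a relation on $[0,\alpha)$ having no code below $\kappa_i$. By reflection, $\pi_1<\kappa_2$.

The statement $\bar\xi\in\pi_i$ is expressed by a single $\Sigma_1$ formula in $\bar\xi,\alpha,\kappa_i$. By shift, $\pi_1$ and $\pi_2$ code the same relation. This contradicts the choice of $\pi_2$.

(c) If there is such a function, then by shift there is also one from $[0,\alpha)$ cofinally into $[0,\kappa_2)$. Let $g_1,g_2$ be the two functions with least codes. For $\xi<\alpha$ and $\eta<\kappa_1$, shift gives $g_1(\xi)=\eta\leftrightarrow g_2(\xi)=\eta$. So $g_2=g_1$, whose range lies below $\kappa_1$. This is a contradiction. □

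Let $\mathfrak M_i$ consist of the points below $\kappa_i$ and the relations with codes below $\kappa_i$, identified when they have the same members. Each statement about $\mathfrak M_i$ is $\Delta_0$ in $\kappa_i$. By shift, $\mathfrak M_1$ and $\mathfrak M_2$ satisfy the same statements with parameters from $\mathfrak M_1$.

We use the two sorted theory SO of ordinals and sets of ordinals, due to Koepke and Koerwien. Its axioms say the following.

- The ordinals are linearly ordered, and there is a limit ordinal.
- Sets are extensional and bounded, each nonempty set has a least element, and each $[0,\alpha)$ is a set.
- The pairing function $\Gamma$ is an isomorphism from the pairs, ordered by norm and then lexicographically, onto the ordinals.
- Separation and replacement hold for all formulas.
- For each set $a$ there is a set $b$ such that every nonempty subset of $a$ equals $\{\xi:\Gamma(\xi,\zeta)\in b\}$ for exactly one $\zeta$.

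By [KK05, §3], SO interprets ZFC. Moreover, provably in SO, the ordinals and sets of ordinals of the interpreted universe are definably isomorphic to the original ones.

LEMMA 4.6. *The points and unary relations of $\mathfrak M_1$, with a definable pairing function, satisfy* SO.

*Proof.* Separation and replacement follow from Lemmas 4.4(a) and 4.5(b),(c). They hold for all formulas that are $\Delta_0$ in $\kappa_1$. There is a limit point in $\mathfrak M_2$, namely $\kappa_1$, so there is one in $\mathfrak M_1$. The other axioms in the first two groups are immediate.

Call a relation of $\mathfrak M_1$ an *approximation* if it is an isomorphism between proper initial segments of the pairs and of the points. By Lemma 4.4(b), any two approximations are compatible. Their union $\Gamma$ is a definable isomorphism between initial segments.

If both segments were proper, then $\Gamma$ would be an approximation and could be extended by one pair. If only its range were proper, then $\gamma\mapsto|\Gamma^{-1}(\gamma)|$ would contradict Lemma 4.5(c). If only its domain were proper, then the domain would lie in some $[0,\alpha)^2$. Applying Lemma 4.5(c) to each row, and then to the least bounds of the rows, would show that the range is bounded. Hence $\Gamma$ is total and onto.

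For the last axiom, let $\alpha<\kappa_1$. By Lemma 4.5(b), there is $\beta<\kappa_2$ such that every subset of $[0,\alpha)$ in $\mathfrak M_2$ has a code below $\beta$. By shift, there is such a $\beta<\kappa_1$ for $\mathfrak M_1$. Given $a\subseteq[0,\alpha)$, let $b$ consist of all $\Gamma(\xi,\zeta)$ such that $\xi\in\pi$, where $\pi$ is the least code of a subset of $a$, and $\zeta$ is obtained from $\pi$ by iterated pairing. All these $\pi$ are below $\beta$, so $b$ is a set by replacement. □

Let $\mathfrak W$ be the resulting interpretation of ZFC. Through $\Gamma$, its relations on ordinals are those of $\mathfrak M_1$.

LEMMA 4.7. *$\mathfrak W$ satisfies $\mathrm{SUB}_{k-4}$.*

*Proof.* Put $n=k-4=m-2$. We may assume $n\ge1$. A *counterexample at $y$* consists of a coded club $C\subseteq[0,y)$ and a coded relation
$$\xi\in F(z_1,\dots,z_n),\qquad \xi<z_1<\dots<z_n<y,$$
with no homogeneous $(n+1)$-element subset of $C$. This is a $\Delta_0$ property of $y$ and the two codes.

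Suppose there is a counterexample at $\kappa_1$. By repeated shifts there is one at each $\kappa_i$. Let $(C_i,F_i)$ be the one with the least pair of codes.

By shift with parameters below $\kappa_1$, the pair $(C_1,F_1)$ is the restriction of $(C_2,F_2)$ to $[0,\kappa_1)$. This is itself a $\Sigma_1$ statement about $\kappa_1,\kappa_2$. Since $m\ge3$, it shifts to every pair $\kappa_i,\kappa_{i+1}$. Thus all $(C_i,F_i)$ are restrictions of $(C,F)=(C_m,F_m)$. Since $C$ is closed, it contains $\kappa_1,\dots,\kappa_{n+1}$.

Let $\varphi$ be a bounded formula about $<,C,F$, and let $\bar a<\kappa_1$. We can evaluate $\varphi(\bar a,\kappa_1,\dots,\kappa_n)$ in the least counterexample at $\kappa_{n+1}$. This expresses it as a $\Sigma_1$ statement about $\bar a,\kappa_1,\dots,\kappa_{m-1}$. Shifting gives
$$\varphi(\bar a,\kappa_1,\dots,\kappa_n)\leftrightarrow\varphi(\bar a,\kappa_2,\dots,\kappa_{n+1}).$$
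In particular, $(\kappa_1,\dots,\kappa_{n+1})$ satisfies the bounded formula
$$z_0,\dots,z_n\in C\ \wedge\ F(z_0,\dots,z_{n-1})=F(z_1,\dots,z_n)\cap[0,z_0).\tag{10}$$

By Lemma 1.1, there is a set $Y$ of size $2n+1$ all of whose increasing $(n+1)$-tuples satisfy (10). Let $H$ consist of its first $n+1$ elements, and $t$ of its last $n$. For an $n$-element $s\subseteq H$, apply (10) to the successive blocks of $n+1$ consecutive elements of $s\cup t$. This gives $F(s)=F(t)\cap[0,\min s)$. So $H$ is a homogeneous subset of $C$, a contradiction.

By this and Lemma 4.5, $\mathfrak M_2$ has a regular limit point at which there is no counterexample. Hence so does $\mathfrak M_1$. That point is an $n$-subtle cardinal of $\mathfrak W$. □

LEMMA 4.8. *$T(\Sigma)$ interprets $\mathrm{SUB}_{k-4}$ + "$\Sigma$ has no solution in $N$."*

*Proof.* The natural numbers of $\mathfrak W$ are the points below the least limit point. By (T8) and Lemma 4.4(b), they all satisfy Num.

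The addition and multiplication of $\mathfrak W$ on these points are coded relations obeying the usual recursion equations. By (T8) and $\Delta_0$ induction on $b$, the equation $a+b=c$ implies $\mathrm{Add}(a,b,c)$. A second induction shows that $ab=c$ implies $\mathrm{Mul}(a,b,c)$. So a solution of $\Sigma$ in $\mathfrak W$ would contradict (T9). □

### 4.5. Derivation of 1-consistency, and application of the second incompleteness theorem

THEOREM 4.9. *From $k\ge4$ and a proof in $\mathrm{SUB}_{k-4}$ that a system $\Sigma$ is solvable, one can primitive recursively compute a number $p$ and a program, with #-decreasing assignment $U$ for $N^k$, such that the following holds.*

*If $E$ has $p$ elements, $E^k\subseteq A$, and $U(A)$ has at most $k^k$ regressive values on $E^k$, then $\Sigma$ has a solution whose entries are less than the size of $V_A$.*

*This is provable in $\mathrm{RCA}_0$.*

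*Proof.* Lemma 4.8 converts the given proof into a proof of a contradiction in $T(\Sigma)$. Now apply Lemmas 4.3 and 4.1.

For the formalization, note that Section 4.4 describes derivations in $T(\Sigma)$ of the translations of the axioms. These derivations are primitive recursive in $k$, $\Sigma$ and the axiom, so no model of $T(\Sigma)$ has to be constructed. Sections 4.1–4.3 use only Herbrand's theorem, the finite Ramsey theorem, and induction on primitive recursive properties of finite objects. All of these are available in $\mathrm{RCA}_0$. □

*Proof of Theorem* I. Part (i) is Theorem 3.4, with $\lambda=\omega_1$ when $k\le3$.

For (ii), recall that the Matiyasevich–Robinson–Davis–Putnam theorem is provable in elementary arithmetic [GD82]. Apply it to a universal $\Sigma^0_1$ formula, and introduce new unknowns for subterms and constants. This shows, provably and uniformly, that each $\Sigma^0_1$ sentence is equivalent to the solvability of a system. If $\mathrm{SUB}_{k-4}$ proves the sentence, then Theorem 4.9 and A($k$) supply a solution. So the sentence is true.

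For (iii), if $k\le n+3$, then $\mathrm{SUB}_n$ proves B($k$), and hence A($k$), by (i). If $k\ge n+4$, then either statement implies $\mathrm{Con}(\mathrm{SUB}_n)$ by (ii). Gödel's second incompleteness theorem shows that a consistent $\mathrm{SUB}_n$ proves neither. □

*Proof of Theorem* II. Work in $\mathrm{RCA}_0$. Each form of Propositions A–D implies A($k$) for all $k$. This follows by restriction, by specializing the orders, and by the second assertion of Fact 2.4. Every proof in SRP can be converted into a proof in some $\mathrm{SUB}_n$. So Theorem I(ii) gives the 1-consistency of SRP.

Conversely, for fixed $k$ and $p$, Proposition D is a $\Sigma^0_1$ sentence: if one $n$ works, then so does every larger $n$. Theorem 3.5 is a single theorem of ZFC. From it we obtain, primitive recursively in $k$ and $p$, a proof of this sentence in SRP. Thus the 1-consistency of SRP implies Proposition D. All the other forms follow from D by restriction and specialization. □

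COROLLARY 4.10. *Let $k\ge4$, and suppose that* B($k$) *holds. Then $H_k$ is provably recursive in $\mathrm{SUB}_{k-3}$, and it eventually dominates every provably recursive function of $\mathrm{SUB}_{k-4}$. In particular, if* B(4) *holds, then $H_4$ eventually dominates every provably recursive function of* ZFC.

*Proof.* The first assertion is Theorem I(i). Note that $H_k$ is nondecreasing, since we may always pass to a subset of $E$.

Choose a strictly increasing primitive recursive $\rho$ such that $\rho(t)$ bounds the number $p$ of Theorem 4.9 for all proofs of length at most $2^t$.

Let $g$ be provably recursive in $\mathrm{SUB}_{k-4}$. It is total, by Theorem I(ii). There are systems $\Sigma_t$ all of whose solutions have $g(t)$ as an entry, and whose solvability has proofs of length polynomial in $t$. For large $t$, restrict the assignment of Theorem 4.9 to $[H_k(\rho(t))]^k$. This gives
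$$g(t)<H_k(\rho(t)).$$

Apply this inequality to the provably recursive function $g^*(t)=\max\{g(p):p\le\rho(t+1)\}$. For large $t$ and $\rho(t)\le p<\rho(t+1)$, we obtain
$$g(p)\le g^*(t)<H_k(\rho(t))\le H_k(p).\qquad\square$$

## References

[Ba75] J. E. Baumgartner, Ineffability properties of cardinals I, in *Infinite and Finite Sets*, Colloq. Math. Soc. János Bolyai 10, North-Holland, 1975, 109–130.

[Ch26] Y. Cheng, The limits of arithmetical pluralism: incompleteness, large cardinals, and graded non-pluralism, arXiv:2609.22797.

[Fr98] H. M. Friedman, Finite functions and the necessary use of large cardinals, *Ann. of Math.* 148 (1998), 803–893.

[Fr01] H. M. Friedman, Subtle cardinals and linear orderings, *Ann. Pure Appl. Logic* 107 (2001), 1–34.

[Fr16] H. M. Friedman, 677: Embedded maximality and Pi01 incompleteness/2, FOM mailing list, May 17, 2016.

[GD82] H. Gaifman and C. Dimitracopoulos, Fragments of Peano's arithmetic and the MRDP theorem, in *Logic and Algorithmic*, Monogr. Enseign. Math. 30, 1982, 187–206.

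[KK05] P. Koepke and M. Koerwien, The theory of sets of ordinals, arXiv:math/0502265.

[Wi17] S. G. Williamson, Lattice exit models, arXiv:1705.06838.
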